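# Ballistic scaling and magnetization reversal at first-order quantum transitions with fixed boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the magnetization of a quantum Ising chain of length $L$ reverses when the longitudinal field $h$ is driven through the first-order transition. The boundary spins are fixed, and either equal (EFBC) or opposite (OFBC). The known dynamic finite-size scaling theory assigns to a linear ramp a time scale that is exponential in $L$ for EFBC and of order $L^5$ for OFBC. We prove that in both cases complete reversal already occurs for ramp times of order $L^2$. For every transverse field $0<g<1$ we establish a scaling limit with $h\sim 1/L$ and $t\sim L$, and we obtain its scaling functions exactly, for quenches and for ramps. Reversal has a sharp threshold, and the threshold ramp time for EFBC is one quarter of that for OFBC. The proof applies to the full nonintegrable chain, with an initial field that vanishes faster than $L^{-1/2}$. It also establishes the quench scaling previously proposed for OFBC.

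## I. Introduction

At a first-order quantum transition (FOQT) two phases compete, and a few boundary spins can decide how a finite system passes from one to the other. The standard example is the ordered quantum Ising chain in a longitudinal field $h$. Its gap at the transition can close exponentially or algebraically with the size, depending on the boundary conditions [1–3].

Pelissetto, Rossini and Vicari [4] developed a dynamic finite-size scaling (FSS) theory for equal and opposite fixed boundary conditions, and supported it numerically for $L\le 22$. For a ramp $h=-t/t_s$ the relevant scale is $t_s\sim L/\Delta^2$, with $\Delta$ the minimum gap. This is exponential in $L$ for EFBC and of order $L^5$ for OFBC. For much faster ramps their scaling functions are trivial, and the magnetization does not change within the FSS window.

Later work studied the opposite limit, $L\to\infty$ at fixed $t_s$, and found numerically that reversal takes place at $|h|\sim1/\ln t_s$ [5,6]. The OFBC chain has also been analyzed in a one-kink approximation, for ramps in the FSS limit [6] and for quenches at small $g$ and $h$ [7].

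In this paper we show that a third regime lies between these two. For $t_s\sim L^2$ the kinks pinned at the boundaries are released and move ballistically. They reverse the whole chain at fields of order $1/L$, unless Bloch oscillations stop them first. We prove this for all $0<g<1$ and compute the threshold. The exponential and $L^5$ scales of Ref. [4] thus measure the time needed to follow the ground state, and reversal needs much less.

The picture of kinks as particles under a constant force goes back to McCoy and Wu [8]. Their Bloch oscillations are well known from effective models and simulations [9–13], and we use the classical kink Hamiltonian of Rutkevich [10]. A rigorous Stark dynamics was obtained for XXZ interfaces in Ref. [14]. Our proof borrows the energy filter of Hastings and Wen [15], a dressing transformation as in Ref. [16], and Hepp's idea of following localized wave packets [17]. To our knowledge, the $L^2$ threshold, the ramp scaling function, and the derivation of this kink dynamics from the spin Hamiltonian are new.

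Section II defines the model and the protocols. Section III states the main result and gives the scaling functions. Section IV expresses the longitudinal field in terms of kinks, and Sec. V completes the proof. Section VI treats the OFBC regime of Ref. [4]. Section VII contains our conclusions.

## II. The quantum Ising chain and the dynamic protocols

Writing $\sigma_x\equiv\sigma_x^{(3)}$, the Hamiltonian is

$$
H(h)=H_0-hV,\qquad H_0=-\sum_{x=0}^{L}\sigma_x\sigma_{x+1}-g\sum_{x=1}^L\sigma_x^{(1)},\qquad V=\sum_{x=1}^L\sigma_x ,
\tag{1}
$$

with $0<g<1$. We fix $\sigma_0=-1$. For OFBC we set $\sigma_{L+1}=+1$ and $n=1$. For EFBC we set $\sigma_{L+1}=-1$ and $n=2$. Thus $n$ counts the boundary spins that oppose a positive field.

At $h=0$ the spontaneous magnetization and the kink dispersion are [18]

$$
m_0=(1-g^2)^{1/8},\qquad \epsilon(k)=2\sqrt{1+g^2-2g\cos k},
\tag{2}
$$

and we put $\epsilon_0=\epsilon(0)=2(1-g)$. We monitor $M=\langle V\rangle/(m_0L)$.

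The system starts in the ground state at a field $h_i=h_i(L)$ such that

$$
\liminf_{L\to\infty} Lh_i>(n-1)\,\epsilon_0/m_0,\qquad \sqrt L\,h_i\to0 .
\tag{3}
$$

The first condition makes the bulk positively magnetized. For EFBC it places $h_i$ above the pseudo-transition field. We consider two protocols.

1. A quench at $t=0$ to $h=-b/L$, with $b>0$.
2. A ramp $h=-t/t_s$ starting at $t_i=-h_it_s$, with $t_s=\lambda L^2$.

We take $L\to\infty$ at fixed $b$ or $\lambda$ and fixed $s=t/L$. The rescaled force on a kink is

$$
F(s)=-2m_0Lh=\begin{cases}2m_0b&\text{(quench)},\\ 2m_0s/\lambda&\text{(ramp)}.\end{cases}
\tag{4}
$$

Below, $C$, $c$ and $v$ denote positive constants independent of $L$.

## III. Ballistic scaling with EFBC and OFBC

### A. The scaling limit

Consider a classical particle with position $y\in[0,1/n]$ and momentum $K$, defined modulo $2\pi$:

$$
\frac{dy}{ds}=\epsilon'(K),\qquad \frac{dK}{ds}=F(s),\qquad y(0)=K(0)=0 .
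\tag{5}
$$

When $y$ reaches $1/n$ we replace $K$ by $-K$ and call the event a *contact*. For OFBC the kink then hits the far boundary. For EFBC the two kinks meet at the center. A contact is *grazing* if $K=\pi$.

**Theorem 1.** *Let $0<g<1$ and assume (3). If the trajectory (5) has no grazing contact for $0<s<s_*$, then in both protocols*

$$
\lim_{L\to\infty}M(t=sL)=1-2n\,y(s),
\tag{6}
$$

*uniformly for $0\le s\le s_*$.*

The limit does not depend on $h_i$. It depends on the boundary conditions only through $n$.

We record two properties of the trajectory. The quantity ${\cal E}=\epsilon(K)-\epsilon_0-Fy$ starts at zero and obeys ${\cal E}'=-F'y\le0$. Hence the particle never returns to $y=0$ in a ramp, and returns only with $K=0$ in a quench.

The quantity ${\cal E}+F/n$ is positive and nondecreasing for $s>0$, and equals $\epsilon(K)-\epsilon_0$ at a contact. Hence $|K|$ is bounded away from zero at contacts. Since $K$ must pass through zero between two contacts, there are finitely many in any bounded time. All nongrazing contacts have nonzero velocity.

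### B. Instantaneous quenches of $h$

Here ${\cal E}=0$, so Eq. (6) becomes

$$
M\to1-\frac{n}{m_0b}\,\big[\epsilon(K)-\epsilon_0\big].
\tag{7}
$$

The momentum $K$ is $2m_0|h|t$, reduced modulo $2K_c$ to the interval $[-K_c,K_c]$. There are two cases.

- If $m_0b>2ng$, there is no contact and $K_c=\pi$. The magnetization oscillates between $1$ and $1-4ng/(m_0b)$.
- If $m_0b<2ng$, then $\epsilon(K_c)=\epsilon_0+2m_0b/n$. The magnetization oscillates between $1$ and $-1$.

At equality, Eq. (7) holds up to the first contact, where $M\to-1$. Complete reversal therefore occurs if and only if $m_0|h|L\le2ng$. A stronger field reverses a smaller part of the chain.

### C. Slow variations of $h$

Before the first contact $K=m_0t^2/t_s$. Define

$$
G(z)=\int_0^z\frac{2g\sin p^2}{\sqrt{1+g^2-2g\cos p^2}}\,dp,\qquad G_*=G(\sqrt\pi).
\tag{8}
$$

Since $G(\sqrt K)=\int_0^K\epsilon'(q)\,dq/(2\sqrt q)$, the contributions of successive intervals of length $\pi$ alternate in sign and decrease in size. Thus $G_*$ is the maximum of $G$, and $G(\infty)$ exists and is positive. Equation (6) gives

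$$
M\to1-2\sqrt{\frac{\lambda}{\lambda_c}}\;\frac{G\big(t\sqrt{m_0/t_s}\big)}{G_*},
\tag{9}
$$

$$
\lambda_c=\frac{m_0}{n^2G_*^2}.
\tag{10}
$$

**Corollary.** *The limiting magnetization reaches $-1$ at some finite $s$ if and only if $t_s/L^2\ge\lambda_c$.*

For $\lambda<\lambda_c$, Eq. (9) holds for all $s$. Its minimum is $1-2\sqrt{\lambda/\lambda_c}$, and it approaches the plateau $1-2\sqrt{\lambda/\lambda_c}\,G(\infty)/G_*$. For $\lambda\ge\lambda_c$, Eq. (9) holds until it reaches $-1$. The later bounces follow from Eq. (5).

For small $g$ one has $G_*\approx2g\int_0^{\sqrt\pi}\sin p^2\,dp\approx1.79\,g$.

Equation (10) shows that EFBC reach complete reversal with a ramp four times faster than OFBC. The minimum gaps would suggest the opposite order. There is no conflict with the scaling forms of Ref. [4], which describe much narrower windows of $h$.

## IV. The longitudinal field in the kink representation

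Ordinary perturbation theory does not suffice for Theorem 1. The norm of $hV$ is comparable to the kink mass, and the field acts for a time of order $L$. Moreover, for $g>1/2$ the one-kink band overlaps the three-kink continuum. This section provides the estimates that replace it.

### A. Kinks at $h=0$

Let $\sigma_{L+1}$ take both values, so that EFBC and OFBC are two sectors of one Hilbert space. Introduce Jordan–Wigner fermions $c_j$ on the bonds $j=0,\dots,L$, with $2c_j^\dagger c_j=1-\sigma_j\sigma_{j+1}$. With $A_j=c_j^\dagger+c_j$ and $B_j=c_j^\dagger-c_j$,

$$
\sigma_x=-\prod_{j<x}A_jB_j,\qquad H_0=\sum_{ij}B_iD_{ij}A_j,
$$

where $D=1-gT$ and $T_{ij}=\delta_{i+1,j}$.

Write the polar decomposition $D=U(D^TD)^{1/2}$. Set $\tilde B_j=\sum_iB_iU_{ij}$ and $a_j=(A_j-\tilde B_j)/2$. Dropping a constant,

$$
H_0=\sum_{ij}\omega_{ij}a_i^\dagger a_j,\qquad \omega=2(D^TD)^{1/2},
\tag{11}
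$$

$$
D^TD=1+g^2-g(T+T^T)-g^2|0\rangle\langle0| .
\tag{12}
$$

We call the $a$-particles kinks, and denote their vacuum by $\Omega$ and their number by $N$. Since $\det U=1$, EFBC and OFBC correspond to even and odd $N$. Also $H_0\ge\epsilon_0N$.

Let $X$ be the one-kink position and $\tau$ the shift $(\tau\varphi)_j=\varphi_{j+1}$. We write $\epsilon(\tau)$ for the convolution with symbol $\epsilon(k)$. The spectrum of $D^TD$ lies in $[(1-g)^2,(1+g)^2]$, where the square root is analytic. Polynomial approximation then gives two facts.

**(F1)** The matrices $\omega$, $U$ and $e^{i\omega t}$ have exponentially decaying off-diagonal entries. They differ from convolutions by entries that decay exponentially away from the ends of the chain. For $e^{i\omega t}$ the bounds carry a factor $e^{v|t|}$. We call such matrices *bulk operators*. Further examples are $[X,\omega]$ and $UXU^T-X$. The symbol of $\omega$ is $\epsilon(k)$.

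**(F2)** At distances of order $L$ from the left end, $\omega$ agrees up to $O(e^{-cL})$ with the half-line Dirichlet operator $\omega_D$. This is the restriction of $\epsilon(\tau)$ to functions that are odd about $j=L+1$. The matrix $U\omega U^T=2(DD^T)^{1/2}$ is the mirror image of $\omega$, so it is of Dirichlet type at the left end.

### B. Locality of the order parameter

Define

$$
\zeta_x=-(-1)^{\sum_{j<x}a_j^\dagger a_j},\qquad Y=\sum_{x=1}^L\frac{1-\zeta_x}{2}.
\tag{13}
$$

For one kink at $x_1$ we have $Y=x_1$. For two kinks, $Y=L-|x_2-x_1|$.

Let $I(x,r)$ be the set of bonds $x-r\le j<x+r$. A family of even operators $E_x$ is *almost local* if each is approximated by an even polynomial in the $a_j,a_j^\dagger$ with $j\in I(x,r)$, with an error $O(r^{-p})$ for every $p$, uniformly in $x$ and $L$.

Approximants are obtained by averaging. Conjugation by a Majorana operator $\Gamma$ changes the sign of exactly those even monomials that contain $\Gamma$. Averaging over all $\Gamma$ outside a set $I$ therefore gives an operator $E^I$ supported in $I$, with

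$$
\|E-E^I\|\le\sum_{\Gamma\notin I}\|[E,\Gamma]\| .
\tag{14}
$$

Put $\sigma_x(t)=e^{iH_0t}\sigma_xe^{-iH_0t}$ and $Q_x(t)=\zeta_x\sigma_x(t)$. Let $d(x)$ be the distance of $x$ from the ends.

**Lemma 1.**

*(a) $\|Q_x(t)-Q_x(t)^{I(x,r)}\|\le Ce^{v|t|-cr}$.*

*(b) The number $\mu_x=\langle\Omega|Q_x(t)|\Omega\rangle$ is independent of $t$, and $|\mu_x-m_0|\le Ce^{-cd(x)}$.*

*(c) As $d(x)\to\infty$, the translates of $Q_x(t)$ converge in norm. In the Fock space of the infinite chain, the limit $\zeta_xQ_x^\infty(t)$ evolves with the free Hamiltonian of dispersion $\epsilon(k)$.*

*Proof.* Both $\zeta_x$ and $\sigma_x(t)$ act linearly, by conjugation, on the Majorana operators $(A_j,i\tilde B_j)$. The first acts as the diagonal matrix $R_x$, equal to $-1$ for $j<x$ and to $+1$ otherwise. The second acts as $O_t^{-1}R_xO_t$, where $O_t$ is built from $U$ and $e^{i\omega t}$.

The commutator $[R_x,O_t]$ connects only indices on opposite sides of $x$. So $Q_x(t)$ acts as the identity plus a matrix with entries bounded by $Ce^{v|t|-c|i-x|-c|j-x|}$. Equation (14) gives (a).

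Next take two operators $Q,Q'$ of this kind, at the same $t$, in chains translated so that $x=0$, both with $d(x)\ge d$. By (F1) their actions agree up to a total error $O(e^{-cd})$. Applying Eq. (14) to $Q^\dagger Q'$ with $I$ empty gives $Q'=zQ+O(e^{-cd})$ with $|z|=1$.

Now $\mu_x=-\langle\Omega|\sigma_x|\Omega\rangle$, and $\Omega$ is the EFBC ground state at $h=0$. Thus $\mu_x\ge0$ by the Griffiths inequality, and $\mu_x$ converges exponentially in $d(x)$. The limit is $m_0$, because the central magnetization of this state tends to $-m_0$ [3,4,18]. Since $m_0>0$, we get $z=1+O(e^{-cd})$. This proves (b) and the convergence in (c).

Finally, $\zeta_xQ_x^\infty(t)$ and the free evolution of $\zeta_xQ_x^\infty(0)$ act identically on the Majorana operators and have the same nonzero vacuum expectation. They therefore coincide. ∎

A *local sum* is an operator $\sum_xE_x$ or $\sum_x\zeta_xE_x$ with $E_x$ almost local. In the second case we say that it carries a string. Its norm is $O(L)$.

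Terms supported in disjoint intervals commute, because $\zeta_x$ commutes with any even operator supported on one side of $x$. Also, $\zeta_x\zeta_{x'}$ is supported between $x$ and $x'$. Hence the commutator of two local sums is a local sum, and it has no string if both of them carry one.

**Lemma 2.** *If $Z$ is a local sum with $\langle\Omega|E_x|\Omega\rangle=0$ for all $x$, then for every normalized $\psi$*

$$
\|Z\psi\|\le C\sqrt{L\,(1+\langle N\rangle_\psi)} .
\tag{15}
$$

*Proof.* Take differences of successive approximants and subtract their vacuum expectations. This gives $Z=\sum_\alpha Z_\alpha$, with $\alpha=(x,r)$, intervals $I_\alpha=I(x,r)$, and norms decaying faster than any power of $r$.

Let $p_\alpha$ project on the states with no kink in $I_\alpha$, and let $q_\alpha=1-p_\alpha$. Then $p_\alpha Z_\alpha p_\alpha=0$. Since $q_\alpha\le\sum_{j\in I_\alpha}a_j^\dagger a_j$, the Cauchy–Schwarz inequality gives

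$$
\Lambda\equiv\sum_\alpha\|Z_\alpha\|\,\|q_\alpha\psi\|\le C\sqrt{L\langle N\rangle}.
$$

This bounds $\sum_\alpha Z_\alpha q_\alpha\psi$.

The remaining terms are $Z_\alpha^+=Z_\alpha p_\alpha=q_\alpha Z_\alpha p_\alpha$. In $\|\sum_\alpha Z_\alpha^+\psi\|^2$, overlapping pairs contribute $O(L)$. For disjoint pairs,

$$
\langle Z^+_\alpha\psi|Z^+_\beta\psi\rangle=\langle Z^{+\dagger}_\beta\psi|Z^{+\dagger}_\alpha\psi\rangle ,
$$

so together they contribute at most $\Lambda^2$. ∎

Since $V=\sum_x\zeta_xQ_x(0)$, Lemmas 1 and 2 imply

$$
\big\|[V-m_0(L-2Y)]\psi\big\|\le C\sqrt{L\,(1+\langle N\rangle_\psi)} .
\tag{16}
$$

### C. Elimination of pair creation

The energy $\epsilon(k)/2$ is the length of the vector $(1-g,\,2\sqrt g\,|\sin\frac k2|)$. The triangle inequality gives $\epsilon(k)+\epsilon(k')>\epsilon(k+k')$. By compactness and induction there is a $\gamma\in(0,\epsilon_0]$ such that

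$$
\epsilon(k_1)+\dots+\epsilon(k_m)\ge\epsilon(k_1+\dots+k_m)+\gamma\qquad(m\ge2).
\tag{17}
$$

Choose a real even Schwartz function $u$, with $\int u=1$ and Fourier transform supported in $(-\gamma/2,\gamma/2)$. Let $w$ be the odd function equal to $\int_t^\infty u$ for $t>0$. With $V(t)=\sum_x\sigma_x(t)$, define

$$
\bar V=\int u(t)V(t)\,dt,\qquad S=i\int w(t)V(t)\,dt .
\tag{18}
$$

The operator $S$ is anti-Hermitian, and integration by parts gives $[S,H_0]=V-\bar V$. Both $\bar V$ and $S$ are local sums with a string. To see this, use Lemma 1(a) for $|t|<cr/(2v)$ and the rapid decay of $u$ and $w$ for larger $|t|$.

Define the kink Hamiltonian $H_c$ and the residual term $W$ by

$$
H_c(h)=H_0+2m_0hY,\qquad W=\bar V-m_0(L-2Y).
$$

Note that $H_c$ conserves $N$.

**Lemma 3.** *Up to an additive constant,*

$$
e^{hS}H(h)e^{-hS}=H_c(h)-hW+{\cal R}(h).
\tag{19}
$$

*For normalized $\varphi$ with at most two kinks,*

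$$
\|S\varphi\|\le C\sqrt L,\qquad \|{\cal R}\varphi\|\le C(h^2\sqrt L+|h|^3L),\qquad \|W\varphi\|\le C .
$$

*Proof.* Taylor's formula gives

$$
e^{hS}He^{-hS}=H_0-h\bar V-\tfrac12h^2[S,V+\bar V]+O(|h|^3L).
$$

The remainder is bounded in norm by nested commutators of local sums. The $h^2$ term has no string, so Lemma 2 applies after we subtract its vacuum expectation. Lemma 2 also applies to $S$, because $w$ is odd and $\mu_x$ is independent of $t$.

To bound $W$, put $\bar Q_x=\int u\,Q_x(t)\,dt$. Then

$$
W=\sum_x\zeta_x(\bar Q_x-\mu_x)+\sum_x(\mu_x-m_0)\zeta_x .
$$

The second sum is bounded by Lemma 1(b).

The filter cannot bridge the gap above $\Omega$, so both $\bar Q_x-\mu_x$ and its adjoint annihilate $\Omega$. Multiplying an approximant on $I(x,r)$ by $q_{x,r}$ on both sides therefore increases its error by at most a factor of three. Taking differences,

$$
\bar Q_x-\mu_x=\sum_rW_{x,r},\qquad W_{x,r}=q_{x,r}W_{x,r}\,q_{x,r},
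$$

with $\|W_{x,r}\|$ decaying faster than any power of $r$.

Fix $r$ and the residue of $x$ modulo $2r$. The corresponding intervals are disjoint, and the terms commute with all their projectors $q_{x,r}$. On states with at most two kinks, at most two of these projectors equal one. Hence $\|W\varphi\|\le C+\sum_r4r\max_x\|W_{x,r}\|$, which is bounded. ∎

### D. Action on wave packets

We describe an $n$-kink state by its wave function on $0\le x_1<\dots<x_n\le L$, extended by zero to $\mathbb Z^n$. A sequence of normalized states is *concentrated* at $(\xi_i,k_i)$ if, as $L\to\infty$,

$$
\|(x_i/L-\xi_i)\varphi\|\to0,\qquad\|(\tau_i-e^{ik_i})\varphi\|\to0\qquad(i=1,\dots,n).
\tag{20}
$$

For such a sequence, the probability that a kink lies within a fixed distance of an end, or of the other kink, tends to zero. Indeed, a fixed translation moves those configurations outside the support of $\varphi$, while it changes $\varphi$ only by a phase and $o(1)$.

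It follows that a bulk operator acts on a concentrated state as a number, namely its symbol at $k_i$, up to $o(1)$. The same is true of $W$.

**Lemma 4.** *If $\varphi$ is concentrated, then $\|(W-\langle W\rangle_\varphi)\varphi\|\to0$.*

*Proof.* Consider first $W_\infty=\sum_x\zeta_x(\bar Q_x^\infty-m_0)$, acting on one-kink states of the infinite chain. It is bounded by the argument of Lemma 3, and it commutes with translations.

Its part that changes the number of kinks comes only from the terms $\zeta_x\bar Q_x^\infty$. By Lemma 1(c), these change the energy by less than $\gamma/2$. Take a state with momenta in an interval on which $\epsilon$ varies by less than $\gamma/2$. By Eq. (17), it cannot be mapped to three or more kinks with total momentum in the same interval. Parity excludes zero and two kinks. Therefore $W_\infty$ preserves the one-kink space, and acts there as multiplication by a continuous function $\beta(k)$.

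On the finite chain, keep only the terms with $r\le\rho$. The error vanishes as $\rho\to\infty$, uniformly in $L$. Then remove from $\varphi$ the configurations with a kink within $\rho'\gg\rho$ of an end or of the other kink. This costs $o(1)$ as $L\to\infty$.

Each remaining term now acts on a single kink. By Lemma 1(c), it can be replaced by its infinite-chain limit, with an error that vanishes as $\rho'\to\infty$. The string gives an extra minus sign for the second kink. The sum $\sum_x(\mu_x-m_0)\zeta_x$ is constant on these configurations, up to $O(e^{-c\rho'})$.

Thus $W$ acts as a constant plus $\beta(k_1)$ for $n=1$, and as a constant plus $\beta(k_1)-\beta(k_2)$ for $n=2$. The error vanishes when we let $L$, $\rho'$ and $\rho$ tend to infinity in this order. ∎

## V. Derivation of the ballistic scaling

### A. The initial state

Equation (12) gives

$$
D^TD-(1-g)^2=g(2-T-T^T)-g^2|0\rangle\langle0|.
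$$

Since $|\varphi_0|\le\|(\tau-1)\varphi\|$, it follows that

$$
c\,\|(\tau-1)\varphi\|^2\le\langle\varphi|\omega-\epsilon_0|\varphi\rangle\le C\,\|(\tau-1)\varphi\|^2 .
\tag{21}
$$

We say that $n$-kink states are *pinned* if $\langle H_0\rangle\to n\epsilon_0$ and $\langle Y\rangle/L\to0$. By Eq. (21), pinned states are concentrated at $k_i=0$ and $\xi_1=0$, with $\xi_2=1$ if $n=2$. For two kinks we use here that the antisymmetric wave function vanishes at $x_1=x_2$.

Fix $\eta_0$ with $(n-1)\epsilon_0/m_0<\eta_0<\liminf Lh_i$. Let $t_0=0$ for the quench. For the ramp, let $t_0=-\eta_0\lambda L$, the time at which $h=\eta_0/L$.

**Lemma 5.** *The state at time $t_0$ is within $o(1)$ of a pinned state.*

*Proof.* Put $\delta=\sqrt L\,h_i$ and $e=\langle H(h)\rangle+m_0hL$. For $0\le h\le h_i$, Eq. (16) gives

$$
e=\langle H_0\rangle+2m_0h\langle Y\rangle+O\big(\delta\,(1+\langle N\rangle)\big).
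\tag{22}
$$

In particular $1+\langle N\rangle\le C(1+e)$.

Use as a trial state $n$ smooth packets of width $L^{1/4}$ next to the opposing boundaries. This shows that $e\le n\epsilon_0+o(1)$ in the initial ground state.

During the ramp $\dot h<0$ and $Y\ge0$, so Eq. (16) gives

$$
\dot e=\dot h\,(m_0L-\langle V\rangle)\le C|\dot h|\sqrt L\,(1+e).
$$

Hence $1+e$ grows by at most a factor $e^{C\delta}\to1$. In both protocols, at time $t_0$,

$$
\big\langle H_0+2m_0\eta_0Y/L-n\epsilon_0\big\rangle\le o(1).
$$

The operator in brackets conserves $N$. For $N\ge n+2$ it is at least $2\epsilon_0$. For $N=0$, which occurs only with EFBC, it equals $2m_0\eta_0-2\epsilon_0>0$. For $N=n$ it is the sum of the nonnegative operators $H_0-n\epsilon_0$ and $2m_0\eta_0Y/L$. The lemma follows. ∎

### B. Motion of the kinks

We now evolve the pinned state with $H_c=H_0-F(s)Y/L$. For $s<0$ we set $y=K=0$.

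**Lemma 6.** *For every $s<s_*$ that is not a contact time, the solution $\varphi$ is concentrated at $(\xi_1,k_1)=(y,K)$. If $n=2$, it is also concentrated at $(\xi_2,k_2)=(1-y,-K)$.*

*Proof.* We treat the kinks as distinguishable and antisymmetrize at the end. We first analyze two reference problems and then compare them with $H_c$.

*Leaving a boundary.* On the half line $j\ge0$ take $H'=\omega_D-FX/L$, and start from a state concentrated at $(0,0)$. Let $\hat T$ be the isometric shift $|j\rangle\to|j+1\rangle$, and put

$$
\hat C=(\hat T+\hat T^\dagger)/2,\qquad \hat P=i(\hat T-\hat T^\dagger)/2 .
$$

Then $\omega_D^2=4(1+g^2-2g\hat C)$.

For $s\le0$ we have $F\le0$ and $F'\ge0$. The energy $\langle\omega_D-\epsilon_0-FX/L\rangle$ is then a sum of two nonnegative terms, and it cannot increase. So the momentum stays concentrated at zero.

For $s>0$ consider

$$
{\cal D}=\tfrac12\|(\hat T-e^{-iK})\varphi\|^2=\langle1-\hat C\cos K-\hat P\sin K\rangle .
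$$

Because $[X,\hat T]=\hat T$, the potential cancels the explicit time dependence of $K$. Since $\hat C$ commutes with $\omega_D$, only $\Xi=i[\omega_D,\hat P]$ contributes to $d{\cal D}/dt$.

From $i[\hat C,\hat P]=-\frac12|0\rangle\langle0|$ we get $\omega_D\Xi+\Xi\,\omega_D=4g|0\rangle\langle0|$. Therefore

$$
\Xi=4g\int_0^\infty e^{-p\omega_D}|0\rangle\langle0|e^{-p\omega_D}\,dp\ \ge0,\qquad
\frac{d{\cal D}}{dt}=-\langle\Xi\rangle\sin K .
\tag{23}
$$

As long as $0\le K\le\pi$, ${\cal D}$ cannot increase, and the momentum is concentrated at $K$.

For the position we use the general bound

$$
\frac{d}{dt}\|O\varphi\|\le\|(\partial_tO+i[H',O])\varphi\|.
$$

The velocity $i[\omega_D,X]$ is a bulk operator with symbol $\epsilon'$. Taking $O=X/L-y$ gives $\|(X/L-y)\varphi\|\to0$.

*Bulk motion and contacts.* On $\mathbb Z^n$ take

$$
H'=\sum_i\epsilon(\tau_i)-F(s)\,[1-|\ell(x/L)|].
$$

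Here $\ell(\xi)=\xi_2-\xi_1$ for $n=2$. For $n=1$ we take $\ell(\xi)=1+L^{-1}-\xi_1$.

Antisymmetrizing under reflection through $\ell=0$ gives the kink problem. For $n=2$ this is Fermi statistics, and for $n=1$ it is the method of images in (F2). A classical trajectory $(\xi_i,k_i)$ of $H'$ that crosses $\ell=0$ folds into the reflected trajectory (5).

Start from a state concentrated on this trajectory, and define

$$
{\cal X}=\limsup_L\sum_i\|(x_i/L-\xi_i)\varphi\|,\qquad
{\cal K}=\limsup_L\sum_i\|(e^{-ik_i}\tau_i-1)\varphi\| .
$$

We have $i[\epsilon(\tau_i),x_i]=\epsilon'(\tau_i)$, and $\epsilon'$ is Lipschitz. The lattice force equals the classical force on the side of $\ell=0$ where the classical particle is, and it is bounded elsewhere. The general bound and Chebyshev's inequality then give, in integrated form,

$$
{\cal X}'\le C{\cal K},\qquad {\cal K}'\le C\min\{1,\ {\cal X}/|\ell(\xi(s))|\}.
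\tag{24}
$$

By Gronwall's inequality and continuity, both quantities vanish up to a contact time $s_c$.

Just after a nongrazing contact we have $|\ell|\ge c(s-s_c)$. Also ${\cal X}(s)\le C(s-s_c)\sup_{[s_c,s]}{\cal K}$. Thus ${\cal K}'\le C\sup_{[s_c,s]}{\cal K}$, and both quantities remain zero.

*Comparison with $H_c$.* Duhamel's formula over times of order $L$ gives two rules.

1. Let $\chi(x/L)$ be a smooth cutoff equal to one near the classical path. The operator $L[H',\chi]$ is bounded and, up to $O(1/L)$, is supported where $\chi$ varies. Hence $L\|[H',\chi]\varphi\|\to0$. We may therefore replace $H'$ by any Hamiltonian that agrees with it, up to $o(1/L)$, on the support of $\chi$.
2. Adding $1/L$ times a bulk operator to the Hamiltonian changes a concentrated solution only by a phase and $o(1)$.

By rule 1, the bulk problem describes $H_c$ whenever $y>0$. The half-line problem, after a reflection, describes the second EFBC kink as it leaves the right end.

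For the kink at the left end we conjugate by $U$. This preserves concentration, because $U$ is a bulk operator. By (F2) the kinetic term becomes of Dirichlet type. The potential changes by $-F(UXU^T-X)/L$, which is covered by rule 2.

We use the half-line problem from $t_0$ to a small positive $s$, and the bulk problem afterwards. It remains to treat the returns to $y=0$ in a quench. Since $[H_0,Y]$ is bounded on $n$-kink states, $\langle H_0\rangle$ and $\langle Y\rangle/L$ are Lipschitz in $s$, uniformly in $L$. At a return $y=K=0$, so the state is pinned again and the argument restarts. There are finitely many contacts and returns before $s_*$. ∎

### C. Return to the spin chain

Let $\psi(t)$ be the true state and $\varphi(t)$ the solution of Lemma 6. By Eq. (19), the dressed state $e^{hS}\psi$ evolves with $H_c-hW+{\cal R}+i\dot hS$, up to a constant. Duhamel's formula and Lemmas 3 and 5 give, for a suitable phase $\alpha(t)$,

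$$
\|e^{hS}\psi-e^{i\alpha}\varphi\|\le o(1)+\int_{t_0}^{t}dt'\Big[|h|\,\|(W-\langle W\rangle_\varphi)\varphi\|+C(h^2+|\dot h|)\sqrt L+C|h|^3L\Big].
\tag{25}
$$

Here $|h|\le C/L$, $|\dot h|\le C/L^2$ and $t-t_0\le CL$. The last two terms contribute $O(L^{-1/2})$.

In the first term, $\|(W-\langle W\rangle_\varphi)\varphi\|$ is bounded. By Lemmas 4 and 6 it tends to zero for all but finitely many $s$. Its integral therefore vanishes by dominated convergence.

Finally, $\|(e^{hS}-1)\varphi\|\le|h|\,\|S\varphi\|=O(L^{-1/2})$. Thus $\|\psi-e^{i\alpha}\varphi\|\to0$, uniformly up to $s_*$. By Eq. (16),

$$
M=1-2\langle Y\rangle_\varphi/L+o(1).
$$

Lemma 6 gives $\langle Y\rangle_\varphi/L\to ny(s)$. The convergence is uniform and extends to the contact times, because these functions are uniformly Lipschitz. This proves Theorem 1. ∎

## VI. Dynamic scaling with OFBC for $h\sim L^{-3}$

The estimate (16) also settles the OFBC quench scaling proposed in Ref. [4], including the independence of $g$ observed there numerically. The limit is the continuum version of the one-kink model of Refs. [6,7]. What we add is a proof for all $g<1$.

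Let $\Delta$ be the gap at $h=0$, and put $\theta=t\Delta$ and $\kappa=2m_0Lh/\Delta$.

**Theorem 2.** *Take OFBC and $0<g<1$. Start from the ground state at a fixed $\kappa_i$, and let $\kappa(\theta)$ be bounded and piecewise continuous on a bounded interval. Then $M\to1-2\int_0^1y\,|f(y,\theta)|^2dy$, where*

$$
i\partial_\theta f=\Big[-\frac{1}{3\pi^2}\partial_y^2+\kappa(\theta)\,y\Big]f,\qquad f(0,\theta)=f(1,\theta)=0,
\tag{26}
$$

*and $f$ is initially the ground state at $\kappa_i$.*

*Proof.* By Eq. (12), the eigenvectors of $\omega$ are $\sin k(L+1-j)$, with

$$
k(L+1)+\arg(e^{ik}-g)=\pi m,\qquad m=1,\dots,L+1 .
$$

For fixed $m$ this gives $k=\pi m/L+O(L^{-2})$. Hence $\Delta\simeq3\pi^2g/[(1-g)L^2]$, in agreement with Ref. [3].

Identify lattice functions with step functions on $[0,1]$. The eigenvalues and eigenvectors of $(\omega-\epsilon_0)/\Delta$ converge to those of the Dirichlet operator $-\partial_y^2/(3\pi^2)$, and so its resolvent converges in norm. The potential $\kappa X/L$ is bounded and converges to $\kappa y$. The ground state of $H_c$ and its time evolution, expanded in the Dyson series, therefore converge to those of Eq. (26). The gap of $H_c$ is of order $\Delta$.

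By Eq. (16), on states with bounded $\langle N\rangle$, $H$ differs from $H_c$ by a constant plus $O(L^{-5/2})=o(\Delta)$. The ground state of $H$ has bounded $\langle N\rangle$, because $|h|L\to0$. By the variational principle, the two ground states then agree up to $o(1)$. Over times of order $L^2$, Duhamel's formula adds an error $O(L^{-1/2})$. Equation (16) gives $M$. ∎

## VII. Conclusions

We have proved that the quantum Ising chain with fixed boundary spins has a ballistic scaling regime at its FOQT, for all $0<g<1$. Its scaling functions follow from the trajectory (5), and EFBC and OFBC differ only in the number of kinks. A quench reverses the magnetization completely if and only if $m_0|h|L\le2ng$. A ramp does so if and only if $t_s\ge m_0L^2/(nG_*)^2$.

The boundary conditions thus have a dramatic effect on the time needed for adiabatic evolution [4], but they change the threshold ramp time for reversal only by a factor of four.

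The result has three limitations. The initial field must satisfy $h_i=o(L^{-1/2})$. We expect the same ramp scaling for fixed $h_i>0$, but we have not proved it. We also do not follow the evolution beyond a grazing contact, which does not affect either threshold. Finally, the thresholds refer to fields of order $1/L$. At much larger fields a chain that has not yet reversed may do so through bulk processes, such as those studied in Refs. [5,6,19].

## References

[1] M. Campostrini, J. Nespolo, A. Pelissetto, and E. Vicari, Phys. Rev. Lett. **113**, 070402 (2014).

[2] A. Pelissetto, D. Rossini, and E. Vicari, Phys. Rev. E **98**, 032124 (2018); arXiv:1806.09398.

[3] M. Campostrini, A. Pelissetto, and E. Vicari, J. Stat. Mech. (2015) P11015; arXiv:1507.08391.

[4] A. Pelissetto, D. Rossini, and E. Vicari, *Scaling properties of the dynamics at first-order quantum transitions when boundary conditions favor one of the two phases*, arXiv:2004.08360.

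[5] A. Pelissetto, D. Rossini, and E. Vicari, *Out-of-equilibrium dynamics across the first-order quantum transitions of one-dimensional quantum Ising models*, arXiv:2504.10678.

[6] A. Pelissetto, D. Rossini, and E. Vicari, *Kibble-Zurek dynamics across the first-order quantum transitions of quantum Ising chains in the thermodynamic limit*, arXiv:2507.00178.

[7] A. Pelissetto, D. Rossini, and E. Vicari, *Quantum quenches across continuous and first-order quantum transitions in one-dimensional quantum Ising models*, arXiv:2512.17333.

[8] B. M. McCoy and T. T. Wu, Phys. Rev. D **18**, 1259 (1978).

[9] J. Kyriakidis and D. Loss, Phys. Rev. B **58**, 5568 (1998); arXiv:cond-mat/9803156.

[10] S. B. Rutkevich, J. Stat. Phys. **131**, 917 (2008); arXiv:0712.3189.

[11] P. P. Mazza, G. Perfetto, A. Lerose, M. Collura, and A. Gambassi, Phys. Rev. B **99**, 180302(R) (2019); arXiv:1806.09674.

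[12] O. Pomponio, M. A. Werner, G. Zaránd, and G. Takács, SciPost Phys. **12**, 061 (2022); arXiv:2105.00014.

[13] A. Milsted, J. Liu, J. Preskill, and G. Vidal, PRX Quantum **3**, 020316 (2022); arXiv:2012.07243.

[14] B. Nachtergaele, W. L. Spitzer, and S. Starr, *On the dynamics of interfaces in the ferromagnetic XXZ chain under weak perturbations*, arXiv:math-ph/0210017.

[15] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005).

[16] S. Bachmann, W. De Roeck, and M. Fraas, Commun. Math. Phys. **361**, 997 (2018).

[17] K. Hepp, Commun. Math. Phys. **35**, 265 (1974).

[18] P. Pfeuty, Ann. Phys. (N.Y.) **57**, 79 (1970).

[19] A. Sinha, T. Chanda, and J. Dziarmaga, Phys. Rev. B **103**, L220302 (2021).
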